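\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{oquest*}{Open Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Particle Shapes and Consistent Strict Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connelly, Shen and Smith proved that a periodic ball packing is consistently strictly jammed once it is strictly jammed on one period and consistently periodically jammed, and they asked how far the hypothesis on the shape of the particles can be relaxed. We show that in the plane it cannot be relaxed to admit even one more convex shape. For every convex body $K$ other than a disk, the implication fails for a packing made of disks and a single copy of $K$ per period. In every dimension $d\ge3$, it fails for a packing of balls and one smooth convex particle per period, which may be arbitrarily close to a ball. We also answer a second question of the same authors by giving a strictly jammed packing of thirteen equal disks that is not consistently periodically jammed.
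\end{abstract}

\maketitle

\section{Introduction}

Whether an infinite packing of hard particles is jammed depends on the motions that are allowed. For a periodic packing, one may hold a period lattice fixed, which gives \emph{periodic} jamming, or let it deform without gaining volume, which gives \emph{strict} jamming. Either property is called \emph{consistent} when it holds for every period lattice. The main theorem of Connelly, Shen and Smith \cite{CSS} relates these notions: a ball packing is consistently strictly jammed exactly when it is strictly jammed on one period and consistently periodically jammed. They left two questions about this theorem. What must be assumed about the shape of the particles? And for equal disks in the plane, does strict jamming already imply consistent periodic jamming?

The dependence on the period has been studied further since then. Malestein and Theran \cite{MT} gave an effective test for the infinitesimal rigidity of a framework on all sublattices, and Dennis, Hagh and Corwin \cite{DHC} studied how disordered packings lose stability when their cell is repeated. Klatt, Acuaviva, Rozas Garc\'ia and Torquato \cite{KART} recently introduced a notion stronger than consistent strict jamming. The examples they list of strict but inconsistent jamming are still those of \cite{CSS}, with two sizes of disks or with equal balls in $\E^3$. For nonspherical particles on a given period, Donev, Connelly, Stillinger and Torquato \cite{DCST} showed that curvature can jam a packing that is flexible to first order. To our knowledge, both questions have remained open.

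Our main result turns the theorem of \cite{CSS} into a characterization of the disk. Among families of planar convex bodies that contain the disks, the theorem holds for the family of disks and for no other. Indeed, any other convex body $K$, with no assumption of smoothness or symmetry, gives a counterexample in which each period holds one copy of $K$ and otherwise only disks. For $d\ge3$ we do not treat every shape, but we show that the theorem fails for smooth bodies arbitrarily close to a ball. Finally, an example with thirteen disks per period shows that consistent periodic jamming cannot be dropped from the theorem for equal disks.

The construction behind the main result works as follows. A row of meshing wheels, built from disks, can turn to first order only after the period is doubled. A rod passes this motion on to $K$, which is gripped so that it needs more room in order to turn. On a fixed lattice that room is not available. However, the turning wheels let the packing contract vertically, and if the period is long enough this more than pays for a horizontal expansion that frees $K$.

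Sections~2 and~3 give definitions and tools. Section~4 shows how to grip a convex body, and Section~5 builds the wheels and their frame. The main theorem is proved in Section~6. Section~7 contains the equal-disk example and the examples in higher dimensions.

\section{Definitions and Notation}

A \emph{packing} is a family of convex bodies in $\E^d$, the \emph{particles}, with disjoint interiors. A lattice $\Lambda$ is a \emph{period} if it preserves the packing and has finitely many orbits of particles. In a \emph{motion with respect to $\Lambda$}, the particles move rigidly and continuously without overlapping, and two particles that initially differ by $\lambda\in\Lambda$ differ at time $t$ by $(I+A(t))\lambda$, where $A(0)=0$. The spinning of a ball about its center is ignored.

The packing is \emph{periodically jammed} with respect to $\Lambda$ if every motion with $A(t)=0$ moves it as one rigid piece. It is \emph{strictly jammed} if the same holds for every motion with $\det(I+A(t))\le1$. We add the word \emph{consistently} when the property holds for all periods. Every period contains $m\Lambda$ for some positive integer $m$, so only these lattices need to be tested.

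\begin{thm}[{\cite[Corollary 5.3]{CSS}}]\label{thm:CSS}
For periodic ball packings, consistent strict jamming is equivalent to the conjunction of strict jamming on some period and consistent periodic jamming.
\end{thm}

Call a packing with period $\Lambda$ \emph{exceptional} if it is strictly jammed with respect to $\Lambda$ and consistently periodically jammed, but has a motion with respect to a sublattice of index two that strictly decreases the volume of the period. Such a packing violates the conclusion of Theorem~\ref{thm:CSS}.

In our packings, every contact involves a ball, and every nonspherical particle has a marked interior point $O$. A \emph{displacement} $u$ gives a vector $u(p)$ for each ball center $p$. For each other particle it gives a skew matrix $\Omega$ and a vector $\tau$, meaning rotation by $\exp\Omega$ about $O$ followed by translation by $\tau$. We require that shifting by $\lambda\in\Lambda$ preserves $\Omega$ and adds $A\lambda$ to the vectors. The matrix $A$ is the \emph{strain} of $u$.

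Each contact $e$ has a \emph{gap} $g_e(u)$, which near $u=0$ has a Lipschitz derivative and is nonnegative exactly when the two particles do not overlap. Unless stated otherwise, it is the distance from the center of the ball to the other particle, minus the radius of the ball. Let $\ell_e$ be its derivative at $0$. For two balls with centers $p$ and $p'$,
\begin{equation}\label{eq:gap}
\ell_e(u)=\frac{p'-p}{|p'-p|}\cdot\big(u(p')-u(p)\big),\qquad
0\le g_e(u)-\ell_e(u)\le C|u(p')-u(p)|^2 .
\end{equation}
A \emph{flex} is a displacement, regarded as a velocity field, with $\ell_e(u)\ge0$ for all $e$. The contact $e$ is \emph{tight} if $\ell_e(u)=0$.

A \emph{stress} is a choice of weights $\omega_e\ge0$ on the orbits of contacts such that $\sum\omega_e\ell_e$ vanishes on all displacements of zero strain. Equivalently, the weights are compressive forces under which every particle is in equilibrium. (The sign is opposite to that in \cite{CSS}, and zero weights are allowed.) In general $\sum\omega_e\ell_e(u)=\sigma_\omega(A)$, for a linear form $\sigma_\omega$ that vanishes on skew matrices. The stress is \emph{isotropic} if $\sigma_\omega$ is a nonnegative multiple of the trace. A stress for $\Lambda$ is also a stress for every sublattice.

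We write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. The letters $c$ and $C$ denote positive constants.

\section{Results from Rigidity Theory}

We use two observations about flexes repeatedly. First, along a straight chain of touching balls, the component of a flex in the direction of the chain is nondecreasing. If the chain is invariant under a nonzero $\lambda\in\Lambda$, then $\lambda\cdot A\lambda\ge0$, with equality only if the whole chain is tight.

Second, define a \emph{wheel} to be a disk, the \emph{hub}, touched by a cycle of six touching disks whose centers form a strictly convex hexagon around it. The six angles at the hub sum to $2\pi$. This sum has a positive derivative in the length of each rim edge and, by convexity, a negative derivative in the length of each spoke. So if all spokes or all rim contacts are tight, then all twelve contacts are tight, and the wheel moves rigidly to first order.

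We need Farkas' Lemma in the following form, as in \cite{RW}.

\begin{lem}\label{lem:farkas}
Consider finitely many linear inequalities $\ell_e(v)\ge0$.
\begin{enumerate}
\item[(a)] If they force $\ell_f(v)=0$, then there is a relation $\sum\omega_e\ell_e=0$ with all $\omega_e\ge0$ and $\omega_f>0$.
\item[(b)] If they force $v=0$, then for some $C$, every sufficiently close system has such a relation with all $\omega_e\in[1,C]$ and satisfies $|v|\le C\max_e(-\ell_e(v))$ for all $v$.
\end{enumerate}
\end{lem}

For (b), add the relations given by (a). The resulting positive relation survives perturbation because the forms span the dual space. The inequality follows from compactness of the unit sphere.

The next two lemmas are versions of the second-order tests in \cite{CW, DCST}.

\begin{lem}\label{lem:jam}
Let $\omega$ be a stress with $\sum\omega_e(g_e-\ell_e)(u)\le Q(u)+o(|u|^2)$, where $Q$ is continuous and positively homogeneous of degree two. Suppose that $Q(u)<0$ for every flex of zero strain other than a translation. Then the packing is periodically jammed. It is strictly jammed if, in addition, $\omega$ is isotropic and every flex with symmetric strain $A$ and $\tr A\le0$ has $A=0$.
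\end{lem}

\begin{proof}
Use a rigid motion to fix one ball center and make the strain symmetric. If the packing is not jammed, there are nonzero admissible displacements $u_k\to0$ normalized in this way, and we may assume that $u_k/|u_k|$ tends to a flex $u$. This flex is not a translation. The strains satisfy $\tr A_k\le C|A_k|^2$, so in both cases $u$ has zero strain and $\sigma_\omega(A_k)\le o(|u_k|^2)$. Then
$0\le\sum\omega_eg_e(u_k)\le|u_k|^2(Q(u)+o(1))$, which is impossible.
\end{proof}

For a flex $u$, put $\gamma_e=\liminf_{t\downarrow0}g_e(tu)/t^2$. We always have $\gamma_e>-\infty$, and $\gamma_e=\infty$ if $e$ is not tight. Also, $\gamma_e>0$ if $e$ joins two balls with different velocities.

\begin{lem}\label{lem:unjam}
Let $u$ be a flex of zero strain, and let $w$ be a displacement whose strain has negative trace. Suppose that every contact either satisfies $\ell_e(w)+\gamma_e>0$, or joins two balls and satisfies $\ell_e(w)\ge0$. Then $tu+t^2w$, for small $t\ge0$, is a motion that strictly decreases the volume of the period.
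\end{lem}

\begin{proof}
In the first case use $g_e(tu+t^2w)=g_e(tu)+t^2\ell_e(w)+o(t^2)$, and in the second use \eqref{eq:gap}. If $A$ is the strain of $w$, the volume is multiplied by $\det(I+t^2A)$.
\end{proof}

\section{Gripping a Convex Body}\label{sect:grip}

Let $K\subset\E^2$ be a convex body other than a disk. It is known that four points can immobilize $K$ \cite{CSU}; see \cite{BMU} for smooth bodies. Like those papers, we start from a largest inscribed disk. We need a grip that lets $K$ turn to first order but resists at a definite quadratic rate.

Put $n(\phi)=(\cos\phi,\sin\phi)$. For an interior point $O$, define $\rho(\phi)>0$ by $O+\rho(\phi)n(\phi)\in\partial K$. At a local extremum of $\rho$, the vector $n(\phi)$ is an outer normal of $K$.

\begin{lem}\label{lem:grip}
After reflecting $K$ if necessary, we can choose $O$ and four distinct directions $n_i=n(\phi_i)$ with these properties.
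\begin{enumerate}
\item[(a)] The $n_i$ positively span $\E^2$, and $n_i$ is an outer normal of $K$ at $O+\rho(\phi_i)n_i$.
\item[(b)] There are $\mu_1,\mu_2,\mu_3\ge0$ and $\kappa>0$ such that $\sum_{i\le3}\mu_in_i=0$ and, for small $|\theta|$,
\[\sum_{i\le3}\mu_i\big(\rho(\phi_i+\theta)-\rho(\phi_i)\big)\ge\kappa\theta_+^2.\]
\item[(c)] $\rho$ has a local maximum at $\phi_4$, and $\rho(\phi)<\rho(\phi_4)$ for $\phi$ slightly greater than $\phi_4$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the unit disk $D$ about the origin be a largest disk in $K$, and put $X=\partial D\cap\partial K$. The open arcs that make up $\partial D\setminus X$ will be called \emph{free}. There is at least one, and by maximality of $D$ each has length at most $\pi$. Whenever $\phi_2<0<\phi_1$, $\phi_1-\phi_2\le\pi$ and $\phi_3=\pi$, we use the weights
\[\mu_1=-\sin\phi_2,\qquad\mu_2=\sin\phi_1,\qquad\mu_3=\sin(\phi_1-\phi_2),\]
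which satisfy $\sum\mu_in_i=0$.

\emph{Case 1: $X\ne-X$.} Rotate so that $n(\pi)\in X$ and the angle $0$ lies in a free arc $(-\beta',\beta)$. Near $n(\beta)$, the boundary is a Lipschitz graph. Let $p(t)$ be its point with first coordinate $\cos\beta+t$, for $|t|\le t_*$. The function $f(t)=|p(t)|^2-1$ is nonnegative, vanishes at $0$, and is positive for $t>0$.

Fix a large number $B$. For small $a>0$, let $t_1$ minimize $f(t)-ae^{Bt}$. Then $t_1\ge0$, and $t_1\to0$ as $a\to0$. Put $2\delta=aBe^{Bt_1}$ and $O=(\delta,0)$. Since $|p(t)-O|^2=f(t)-2\delta t+\text{const}$, for $t$ near $t_1$ we get
\[|p(t)-O|^2-|p(t_1)-O|^2\ge\tfrac12B\delta(t-t_1)^2.\]
So the direction $\phi_1$ from $O$ to $p(t_1)$ satisfies $\rho(\phi_1+\theta)-\rho(\phi_1)\ge cB\delta\theta^2$ for small $|\theta|$, with $c$ independent of $B$ and $a$.

At the other end of the free arc, minimizing the corresponding function $f(t)-2\delta t$ gives a local minimum $\phi_2$ of $\rho$, again at a parameter that is nonnegative and tends to $0$. Hence $\phi_1\to\beta$ and $\phi_2\to-\beta'$. The normals of a convex curve turn monotonically, so $\phi_1\le\beta$ and $\phi_2\ge-\beta'$, and thus $\phi_1-\phi_2\le\pi$.

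Take $\phi_3=\pi$. From $D\subset K$ we get $\rho(\pi+\theta)-\rho(\pi)\ge-\delta\theta^2$. As $\mu_1\to\sin\beta'>0$, property (b) holds for large $B$ and then small $a$. Moreover $\rho(0)$ exceeds both $\rho(\phi_1)$ and $\rho(\phi_2)$. The last maximizer $\phi_4$ of $\rho$ on $[\phi_2,\phi_1]$ is therefore interior, and (a) and (c) follow.

\emph{Case 2: $X=-X$.} Rotate so that $(0,\beta)$ and $(-\pi,\beta-\pi)$ are free arcs. Let $1+g$ be the radial function of $K$ about the origin.

Suppose first that $\liminf g(\phi)/\phi^2>0$ as $\phi\to0$ from one side. After a reflection, this is the positive side. Take $O=0$, $\phi_1=0$, $\phi_2=\pi$ and $(\mu_1,\mu_2,\mu_3)=(1,1,0)$. Let $\phi_3$ and $\phi_4$ be the last maximizers of $g$ on $[\pi,2\pi]$ and $[0,\pi]$. Both are interior, so (a)--(c) hold.

Otherwise both lower limits vanish. Take $O=(-\delta,0)$ with $\delta$ small, and let $F(\phi)$ be the squared distance from $O$ to $(1+g(\phi))n(\phi)$. Then
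\[F(\phi)-F(0)\le Cg(\phi)-2\delta(1-\cos\phi),\]
so $F<F(0)$ at arbitrarily small angles of either sign. On the other hand, $F>F(0)$ at $\beta/3$ and at $2\beta/3-\pi$, since $g>0$ there. Thus $F$ has local minima inside $(0,\beta/3)$ and $(2\beta/3-\pi,0)$. Seen from $O$, they have directions $\phi_2<0<\phi_1$ with $\phi_1-\phi_2<\pi$, so $\mu_3>0$. This time $D\subset K$ gives $\rho(\pi+\theta)-\rho(\pi)\ge c\delta\theta^2$, which proves (b) with $\phi_3=\pi$. Choose $\phi_4$ as in Case~1.
\end{proof}

Place four disjoint disks of the same small radius $r$, the \emph{fingers}, with centers $c_i=O+(\rho(\phi_i)+r)n_i$. Let $K$ turn clockwise by $\theta$ and translate by $\tau$, and put $v_i=u(c_i)-\tau$. Then $\ell_i=n_i\cdot v_i$. When $v_i=0$, measuring along the ray from $O$ gives $g_i\le\rho(\phi_i)-\rho(\phi_i+\theta)$. Since $g_i$ has a Lipschitz derivative,
\begin{equation}\label{eq:grip}
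\sum_{i\le3}\mu_i(g_i-\ell_i)\le-\kappa\theta_+^2+C\sum_{i\le3}|v_i|\,(|v_i|+|\theta|).
\end{equation}

The fourth finger will be used to turn $K$. Take $O$ as the origin and let $h$ be the support function of $K$. By (c), the only support point in the direction $\phi_4$ is $\rho(\phi_4)n_4$, and $h(\phi)<h(\phi_4)$ for $\phi$ slightly greater than $\phi_4$. So there are angles $\phi\downarrow\phi_4$ at which $b=-h'(\phi)$ exists and is positive. Their support points tend to $\rho(\phi_4)n_4$, so $b\to0$. If the fourth finger is moved to touch $K$ with normal $n(\phi)$, then
\begin{equation}\label{eq:gear}
\ell_4=n(\phi)\cdot v_4+b\theta .
\end{equation}
We refer to its original position as the case $b=0$.

\section{A Frame of Disks}

Fix an integer $N\ge4$ with $N\equiv1\pmod3$, and an odd multiple $L\ge20N$ of $3$. Put
\[s=\frac{6+\sqrt{85}}7\approx2.174,\qquad H=\sqrt{s^2-1}\approx1.931,\qquad q=\frac{2s-1}{2s+2}\approx0.527,\]
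and $V=12N+2H$. The \emph{frame} is a disk packing with period $\Lambda=L\Z\times V\Z$. It consists of horizontal bands separated by trains of wheels, and we describe it up to translation by $\Lambda$.

\subsection{The bands}
Begin with disks of diameter one at the points $(i,j)\in\Z^2$ with $|j|\le6N$. Remove those with $\max(|i|,|j|)<N$, leaving a \emph{cavity}. The disks with $\max(|i|,|j|)=N$ form its \emph{wall}, and the disks $(0,j)$ with $j\le-N$ form its \emph{rod}. The \emph{anchors} are the disks just outside the wall that touch it, other than the one in the rod. In each unit square whose four corner disks belong to neither the wall nor the rod, put a \emph{brace}, the disk touching all four. Both diagonals of a braced square are straight chains.

We bend the wall so that it can carry a load. Curved chains of disks were used to hold open large voids by B\"or\"oczky \cite{Bor} and by Dennis and Corwin \cite{DC}.

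\begin{lem}\label{lem:wall}
The centers and radii of the wall disks can be changed by arbitrarily small amounts, keeping all contacts, so that the following hold. The rod is vertical, and the two wall contacts of its top disk are horizontal. There are positive weights on the wall--wall and wall--anchor contacts under which every wall disk is in equilibrium.
\end{lem}

\begin{proof}
Index each side by $-N\le i\le N$. Choose an even function $f$ with $f(N)=1$, $\sum f(i)=0$, and positive second differences, except that on the bottom side $f(1)=f(0)$. Such a function is obtained from any function of the right shape by an affine change of its values.

Give each corner disk radius $\frac12+\epsilon$, and keep it touching its two anchors. Give disk $0$ radius $\frac12+\epsilon f(0)$, and keep it on the axis of symmetry of the side, touching its outer neighbor. For $1\le i\le N-2$, give disk $i$ radius $\frac12+\epsilon f(i)$, and make it touch its anchor and disk $i-1$. For disk $1$ of the bottom side, replace the condition on the radius by the condition that its center be level with that of disk $0$. Let disk $N-1$ touch its anchor and both its neighbors, and complete the side by reflection. Each step is solvable by the implicit function theorem.

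To first order, each center moves inward by the increase of its radius, and the increases along a side sum to zero. So the increase is $\epsilon f(i)+O(\epsilon^2)$ for every $i$. Each side is therefore strictly convex at every disk other than the top disk of the rod.

Put weight one on a contact of each side and extend by equilibrium. At a strictly convex vertex the three contact directions positively span the plane, so the new weights are positive. At the rod the weight passes straight through. All wall--wall weights tend to one as $\epsilon\to0$, so the two anchors at each corner receive positive weights as well.
\end{proof}

\subsection{The trains}
Use coordinates in which the facing rows of two consecutive bands are at heights $\pm H$. For each integer $k$, place a hub of radius $q(s-1)$ at $(3k,0)$, four \emph{rim disks} of radius $q$ at $(3k\pm q,\pm qH)$, and a \emph{hinge} of radius $\frac32-q(s-1)$ at $(3k+\frac32,0)$.

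A rim disk touches the nearer hinge because $7s^2-12s-7=0$. Thus the hub, its four rim disks and the two adjacent hinges form a wheel. The hubs and hinges form a straight chain, the \emph{axis}. Since $(1-q)s=q+\frac12$, each wheel also carries two straight \emph{diagonal chains}, joining the band disks at $(3k\mp1,-H)$ and $(3k\pm1,H)$. Direct computation shows that there are no overlaps and no other contacts. The smallest clearance, about $0.026$, is between a rim disk and the band disk at $(3k,\pm H)$.

Between that band disk and the two nearest rim disks, put a \emph{spacer} touching all three. Its center is approximately $(3k,\pm1.340)$ and its radius $0.090$. Under the rod, at $k=0$, replace the upper spacer by a \emph{lifter}, the disk touching those at $(0,H)$, $(1,H)$ and $(q,qH)$. Its center is approximately $(0.5,1.629)$ and its radius $0.084$. The three contact directions of a spacer or lifter positively span the plane. When wheel $0$ turns counterclockwise, its rim disk moves toward the lifter at a positive rate.

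\subsection{Flexes of the frame}
Call the rows with $|j|>N$ \emph{long}. Call wheel $k$ \emph{clear} if the columns $3k\pm1$ meet no wall, and call those columns \emph{long}. The long columns to the right of the cavity begin with $N+1,N+3,N+4,\dots$, and the number $m_0$ of clear wheels per period is at least $L/4$. A \emph{node} is a disk lying in a long row and a long column.

For a clear wheel and any displacement with strain $A$ with respect to $\Lambda$, the following sum telescopes:
\begin{equation}\label{eq:column}
\sum_{\text{two columns}}\ell_e+\frac sH\sum_{\text{diagonal chains}}\ell_e-\frac1H\sum_{\text{four row contacts}}\ell_e=2VA_{22}.
\end{equation}
The four row contacts are those of the two band disks at $(3k,\pm H)$. Add \eqref{eq:column} over the clear wheels, and add weight $1/H$ along the two outermost rows of the band. The result is a stress $\omega^0$, with weights at most $2$, such that
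\begin{equation}\label{eq:omega0}
\sigma_{\omega^0}(A)=\frac{2L}HA_{11}+2m_0VA_{22}.
\end{equation}

The \emph{window} of a cavity is the part $|i|\le6N+1$ of its band.

\begin{lem}\label{lem:window}
Suppose a velocity field has $\ell_e\ge0$ on the contacts in a window and is tight on the long rows and long columns there. After subtracting an infinitesimal rigid motion, the nodes, anchors and wall disks in the window are at rest, except that the top disk of the rod may move vertically. If the hypotheses hold throughout a band, one rigid motion serves for the whole band.
\end{lem}

\begin{proof}
A long row has a single horizontal velocity $a_j$, and a long column has a single vertical velocity $b_i$. Suppose a square of side $k$ has nodes for corners and both its diagonals run through braced squares. The two diagonals give opposite inequalities, so
\[a_{j+k}-a_j=-(b_{i+k}-b_i).\]
Apply this to the squares of sides $1$ and $2$, to the square of side $2N+2$ just above the cavity, and to the square $[N+3,3N+5]\times[-N-1,N+1]$. We find $a_j=a-\alpha j$ and $b_i=a'+\alpha i$ for some constants $a,a',\alpha$. Subtract this rigid motion.

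Each anchor lies on a long row or column parallel to its side of the wall, so it has no velocity in that direction. It is also joined to a node by a braced diagonal leading away from the cavity. (Below the cavity, take the diagonal leading away from the rod.) So it cannot move outward. The weights of Lemma~\ref{lem:wall} now force the anchors to be at rest and all weighted contacts to be tight. The corner disks are fixed by their two anchors, and the other wall disks are fixed in turn by an anchor and a neighbor.
\end{proof}

\begin{prop}\label{prop:frame}
Let $u$ be a flex of the frame with respect to $m\Lambda$, with symmetric strain $A$ and $\tr A\le0$. Then $A=0$. After subtracting a translation, each wheel turns about its hub together with its spacers, and neighboring wheels have opposite angular velocities. The rod disks move vertically, and all other disks except the lifters are at rest.
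\end{prop}

\begin{proof}
A long row gives $A_{11}\ge0$, and we have $\sigma_{\omega^0}(A)\ge0$. Since $m_0V>L/H$, it follows from \eqref{eq:omega0} that $A_{11}=A_{22}=0$. Hence the long rows, the axes, the long columns and the diagonal chains of the clear wheels are tight.

Lemma~\ref{lem:window} gives one rigid motion for each band. The motions of two consecutive bands agree at the hub of every clear wheel between them, so they coincide. Thus $A$ is skew, hence zero, and the common motion is a translation. Subtract it.

Each remaining row segment runs between two anchors, so it has no horizontal velocity. The columns running from the anchors show that, outside the rods, no disk below a cavity moves up and no disk above a cavity moves down. For a wheel that is not clear, the ends of a diagonal chain therefore cannot move apart. So the chain is tight and its ends are at rest. Every wheel now has six tight spokes and turns about a fixed hub, and a shared hinge makes the angular velocities opposite.

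A spacer prevents its band disk from moving toward the axis. Consequently, in each column segment other than a rod, the lower end cannot move down and the upper end cannot move up. The segment is then at rest. The braces are at rest too, and the spacers turn with their wheels.
\end{proof}

\section{Characterizing the Disk}

We now mount $K$ and its fingers in the cavity, beginning with $b=0$. Every finger and every additional disk will be assigned two \emph{supports}, which are disks that it touches. Repeatedly passing to a support will always lead to the wall. We say that the arrangement \emph{leans} if, at each of these disks, the direction of every other contact, taken into the disk, lies strictly between the directions to its two supports. A force applied by $K$ to a finger is then carried to the wall by positive weights on all the successive support contacts.

\begin{lem}\label{lem:heap}
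After a similarity is applied to $K$ and its fingers, and for a suitable $N$, they can be placed in the cavity with additional disks so that the arrangement leans and the following hold.
\begin{enumerate}
\item[(a)] The force on each finger reaches the left or right side of the wall.
\item[(b)] The force on the fourth finger reaches the rod, and the forces on the other three do not.
\item[(c)] A small change in the position of the fourth finger can be accommodated by changing only its two supports, which carry no force from the other fingers.
\end{enumerate}
\end{lem}

\begin{proof}
Rotate so that each $n_i$ is interior to a coordinate quadrant $\Sigma_i$, with $n_4$ in the lower right quadrant and no other $n_i$ between $(0,-1)$ and $n_4$. The convex set of points within $2r$ of $K$ contains the fingers, and it has outer normal $n_i$ at $c_i+rn_i$. So the quadrant $c_i+rn_i+\Sigma_i$ meets it only in that point. By convexity, two such quadrants of different types are disjoint. Among the lower right ones, the fourth extends strictly farthest to the left.

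Choose unit vectors $n_i^-$ and $n_i^+$ of irrational slope, very close to $n_i$ and on either side of it. Each of the eight quadrants $c_i+rn_i^\pm+\Sigma_i$ misses $K$ and the other fingers, and meets its own finger only at its vertex. In particular, none contains the vertex of another.

Fix a small $\eta>0$, and enlarge the figure by a large factor. Since $n_i^\pm\cdot\Z^2$ is dense in the line, within a bounded distance of each vertex there is a point $z\in\Z^2$ with
\[0<|z-c_i|-r-\tfrac12<\eta.\]
Call these eight points \emph{tips}. Translate by an integer vector so that the left tip of the fourth finger lies in column $0$, and take $N$ large. For now, leave the wall straight.

For each tip $z$, put disks of diameter one at the lattice points of $z+\Sigma_i$ in the cavity. The supports of such a disk are its two neighbors in the directions bounding $\Sigma_i$, and the supports of a finger are its two tips. Since the scale is large, these disks miss $K$ and the fingers, disks from quadrants of different types do not meet, and a tip touches only its own supports. The only quadrant that rests on the rod is that of the left tip of the fourth finger.

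We describe the remaining steps for an upper right quadrant. Move the center of each tip to $z-(t,t)$ and enlarge the tip so that it still touches its supports. For some $0<t<\eta$ it touches the finger. If $\eta$ is small, the leaning condition holds at the fingers and the tips. It also holds for the contacts leaving a tip, which have directions $(1+t,t)$ and $(t,1+t)$.

Next give each added disk $(i,j)$ other than a tip the radius $\frac12+\delta\,3^{2N-i-j}$, and place it against its supports, working inward from the corner. To first order in $\delta$, its center is lowered by $\delta\,3^{N-i}h_j$, where $h_j>0$, while the wall disk $(N,j)$ is not lowered. The sequence $\dots,27,9,3,0$ is strictly convex, so the slopes along each row strictly decrease toward the wall. The same holds for the columns with the coordinates exchanged. This gives the remaining leaning conditions for small $\delta$.

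Finally, bend the wall by Lemma~\ref{lem:wall} by a much smaller amount, and again place each disk against its supports. Leaning is an open condition. Under all these changes, and under the change in (c), the implicit function theorem lets us adjust the center and radius of each tip so as to keep its three contacts.
\end{proof}

Let $P(b,L)$ be the packing obtained by filling every cavity in this way, with the fourth finger as in \eqref{eq:gear}. From now on, constants may depend on $K$ and on the choices just made. They do not depend on $L$, on the sublattice, or on the small number $b$. For a given cavity, let $x$ be the counterclockwise angular velocity of the wheel under its rod, and let $\theta$ be the clockwise angular velocity of its copy of $K$.

\begin{lem}\label{lem:loose}
There is a number $c_b\in[1/C,C]$ with the following property. For a flex of $P(b,L)$ whose restriction to the frame is as in Proposition~\ref{prop:frame}, each cavity satisfies $b\theta\ge c_bx$. Moreover, $\tau$ and the velocities of the lifter, the rod and the disks in the cavity are at most $C(|x|+b|\theta|)$.
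\end{lem}

\begin{proof}
Collect these velocities in a vector $v$, using only the vertical components for the rod. Consider the contacts of the lifter, those along the rod, the support contacts, and the contacts of $K$. Each gives a homogeneous linear inequality in $v$, with two exceptions. The contact between the lifter and the rim disk has an extra term $-cx$, and \eqref{eq:gear} has the extra term $b\theta$.

Set $b=0$ and $x=0$. By Lemma~\ref{lem:grip}(a), we can put positive weights on all four contacts of $K$ so that $K$ is in equilibrium. Carry them through the supports to the wall, then down the rod and through the lifter. Every contact under consideration gets a positive weight, so all are tight. This fixes in turn the lifter, the rod, the supported disks and $\tau$. Hence $v=0$.

Lemma~\ref{lem:farkas}(b) now applies for all small $b$. Its relation gives the first claim, and its inequality gives the second.
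\end{proof}

\begin{lem}\label{lem:stress}
There is a stress $\omega^1$ with weights $\mu_1,\mu_2,\mu_3,0$ on the contacts of $K$. Apart from the long rows outside the windows, it has boundedly many nonzero weights per period, and these are independent of $b$ and $L$. For large $L$, the stress $\omega^1+t\omega^0$ is isotropic for some $t\in[0,C]$.
\end{lem}

\begin{proof}
Fix one value of $L$, and keep only the following contacts: those in the long rows, the frame contacts in the window, the diagonal chains of the clear wheels with $|3k|\le6N$, and the contacts that carry force from $K$ through the first three fingers to the wall. Take a displacement of zero strain with $\ell_e\ge0$ on these. The long rows are tight, and by \eqref{eq:column} so are the long columns in the window. After subtracting the rigid motion of Lemma~\ref{lem:window}, leaning and Lemma~\ref{lem:heap}(b) give $n_i\cdot u(c_i)\le0$ for $i\le3$. Hence $\sum\mu_i\ell_i\le0$, and $\ell_i=0$ whenever $\mu_i>0$.

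Lemma~\ref{lem:farkas}(a) gives a stress on these contacts that is nonzero on $K$. The linear relation among $n_1,n_2,n_3$ is unique up to scale, so we may take the weights on $K$ to be the $\mu_i$. Outside the window, equilibrium makes the weight constant along each long row. The same weights therefore define a stress for every $L$.

Let $F$ be the sum of these constant weights. Adding weight along one long row, we may assume $F>0$. Cut the packing by vertical lines between the windows and translate the pieces separately. This shows that the coefficients of $A_{11}$ and $A_{21}$ in $\sigma_{\omega^1}$ are $FL$ and $0$. Since $\sigma_{\omega^1}$ vanishes on skew matrices,
\[\sigma_{\omega^1}(A)=FLA_{11}+F'A_{22}.\]
Horizontal contacts contribute nothing under the displacement $p\mapsto(0,p_2)$, so $F'$ is independent of $L$. By \eqref{eq:omega0}, we can take $t=(FL-F')/(2m_0V-2L/H)$.
\end{proof}

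\begin{thm}\label{thm:main}
For every convex body $K\subset\E^2$ other than a disk, there is an exceptional packing each period of which consists of disks and one copy of $K$.
\end{thm}

\begin{proof}
We show that $P(b,L)$ is exceptional when $b>0$ is small and $L$ is then taken large. A similarity of the plane restores the original $K$.

\emph{Consistent periodic jamming.} Apply Lemma~\ref{lem:jam} on $m\Lambda$ with the stress $\omega^1$, taking for $Q$ the bound given by \eqref{eq:gap} and \eqref{eq:grip}. Consider a flex of zero strain, normalized as in Proposition~\ref{prop:frame}. The long rows outside the windows are at rest and contribute nothing. By Lemmas~\ref{lem:loose} and~\ref{lem:stress},
\begin{equation}\label{eq:Q}
Q\le\sum_{\text{cavities}}\Big(-\kappa\theta_+^2+C\,(|x|+b|\theta|)(|x|+|\theta|)\Big).
\end{equation}
There is an odd number of wheels in each period, so $x$ changes sign from one cavity of a band to the next. Hence $\sum x_+^2=\sum x_-^2$. Put $\Theta=\sum\theta_+^2$. From $b\theta\ge c_bx$ we obtain
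\[\sum x^2\le2(b/c_b)^2\Theta,\qquad\sum\theta_-^2\le(c_b/b)^2\sum x_-^2\le\Theta.\]
By the Cauchy--Schwarz inequality, $Q\le(-\kappa+Cb)\Theta$. If $\Theta=0$, then every $x$ and $\theta$ vanishes, and so does the flex. Thus for small $b$ the packing is periodically jammed on every $m\Lambda$.

\emph{Strict jamming on $\Lambda$.} Use the isotropic stress $\omega^1+t\omega^0$. Proposition~\ref{prop:frame} supplies the condition on strains in Lemma~\ref{lem:jam}. On $\Lambda$ the wheels are at rest, because their number is odd. So $t\omega^0$ contributes to $Q$ only at the two row contacts at the foot of the rod, where its weights are bounded. The estimate \eqref{eq:Q} holds with a larger constant, and we conclude as before. Fix a value of $b$ for which both arguments work for all large $L$.

\emph{A motion on $2L\Z\times V\Z$.} We define a flex $u$. Turn the wheels with angular velocities $\pm1$ alternately. Give every lifter and rod the velocities that would keep their contacts tight if $x$ were $2$, and let each disk in a cavity keep its two support contacts tight. The first three fingers stay at rest by Lemma~\ref{lem:heap}(b). Take $\tau=0$, and take $\theta$ so large that \eqref{eq:gear} is positive. The contact between the lifter and the rim disk is not tight either.

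Let $w_1$ translate the band at height $jV$, with its lifters and the contents of its cavities, by $(0,-2j)$, and the train above it by $(0,-2j-1)$. Its strain has trace $-2/V$. The only contacts that are tight for $u$ and are affected by $w_1$ join a band disk at rest to a moving rim disk or spacer. There are finitely many types of these, and each has $\gamma_e>0$. Choose $\eta>0$ so that $\ell_e(\eta w_1)+\gamma_e>0$ for all of them.

Let $\chi$ be the nondecreasing function that equals $0$ on $(\frac12-N,N-\frac12)$, equals $1$ on $[N-\frac12,L-N+\frac12]$, and satisfies $\chi(t+L)=\chi(t)+2$. On the frame put $w_2(p)=(\chi(p_1),0)$. This has $\ell_e(w_2)\ge0$, and its strain has trace $2/L$. In the cavity at the origin, it moves the left and right sides of the wall outward and fixes the rest of the wall. Extend $w_2$ by fixing that copy of $K$ and keeping all support contacts tight. By leaning and Lemma~\ref{lem:heap}(a), $\ell_e(w_2)>0$ at each contact of $K$. Choose $B>0$ so that $\ell_e(Bw_2)+\gamma_e>0$ there.

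Neither $\eta$ nor $B$ depends on $L$. The strain of $w=\eta w_1+Bw_2$ has trace $2B/L-2\eta/V$, which is negative for large $L$. Lemma~\ref{lem:unjam} completes the proof.
\end{proof}

Together with Theorem~\ref{thm:CSS}, this gives the characterization.

\begin{cor}
Let $\mathcal K$ be a family of planar convex bodies that contains all disks. The equivalence in Theorem~\ref{thm:CSS} holds for all periodic packings by congruent copies of members of $\mathcal K$ if and only if every member of $\mathcal K$ is a disk.
\end{cor}

\section{Further Examples of Packings}

\subsection{Thirteen Equal Disks}
Start from the triangular lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and delete the doubles of all its points. What remains is the kagome pattern. Restore the points of $\Lambda_0=4\Z\times2\sqrt3\,\Z$, and call the resulting set $T$. Disks of diameter one centered on $T$ form a packing with thirteen disks in each period of $\Lambda_0$. Other partial fillings of the kagome packing appear in \cite{DTSC}, and the counter-rotation below resembles that of the two-size example in \cite{CSS}.

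The point $(4m,2\sqrt3\,n)$ is the hub of a wheel. With the six adjacent kagome triangles, this wheel forms a triangulated \emph{star} $S_{m,n}$. The remaining disks lie at $(4m+2,(2n+1)\sqrt3)$, and each is the common apex of two further kagome triangles.

\begin{prop}\label{prop:T}
There is a flex $u^*$ of this packing in which each $S_{m,n}$ turns about its hub with angular velocity $(-1)^n$ and the other kagome triangles have angular velocities $\pm3$. On any sublattice of $\Lambda_0$, every flex with symmetric strain $A$ has $\tr A\ge0$. If $\tr A=0$, the flex is a translation plus a multiple of $u^*$.
\end{prop}

\begin{proof}
The kagome contacts lie on straight chains in three unit directions $v$, and $\sum v\cdot Av=\frac32\tr A$. So $\tr A\ge0$, and in the case of equality all kagome contacts are tight. They include the rims of the wheels, so all contacts are tight and the stars move rigidly.

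The stars $S_{m,n}$ and $S_{m+1,n}$ are joined by two horizontal contacts at different heights. They therefore have the same angular velocity $\alpha_n$, and their hubs have the same horizontal velocity $h_n$. The stars $S_{m,n}$ and $S_{m,n+1}$ share a disk. So their hubs have the same vertical velocity $y_m$, and
\[h_n-h_{n+1}=\sqrt3\,(\alpha_n+\alpha_{n+1}).\]
Put $\Delta_m=y_{m+1}-y_m$. The two triangles with apex $(4m+2,(2n+1)\sqrt3)$ have angular velocities $\Delta_m-3\alpha_n$ and $\Delta_m-3\alpha_{n+1}$. They give the apex the same vertical velocity, and they give it the horizontal velocities
\[h_n+\sqrt3\,\alpha_n-\tfrac{\sqrt3}2\Delta_m\qquad\text{and}\qquad h_{n+1}-\sqrt3\,\alpha_{n+1}+\tfrac{\sqrt3}2\Delta_m.\]
These agree exactly when $\Delta_m=2(\alpha_n+\alpha_{n+1})$. As this holds for all $m$ and $n$, both sides are constant, and subtracting a rotation makes them zero. Then $\alpha_n=(-1)^n\alpha_0$, while $h_n$ and $y_m$ are constant. Conversely, these values keep every contact tight, which gives $u^*$. The rotation that we subtracted is zero because $A$ is symmetric.
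\end{proof}

\begin{thm}
The packing of equal disks centered on $T$ is strictly jammed with respect to $\Lambda_0$, but is not periodically jammed with respect to $\Lambda_0'=4\Z\times4\sqrt3\,\Z$.
\end{thm}

\begin{proof}
The flex $u^*$ has period $\Lambda_0'$ but not $\Lambda_0$. So Lemma~\ref{lem:jam} applies on $\Lambda_0$ with the zero stress. On $\Lambda_0'$, the path $tu^*$ is a nontrivial motion by \eqref{eq:gap}.
\end{proof}

\subsection{Nearly Spherical Particles in Every Dimension}

\begin{thm}\label{thm:high}
For every $d\ge3$, there are smooth convex bodies $K\subset\E^d$, arbitrarily $C^\infty$-close to a ball, for which some packing of balls and one copy of $K$ per period is exceptional.
\end{thm}

We first stack copies of $T$. Write $\E^d=\E^2\times\E^{d-2}$, and call the two factors horizontal and vertical. Let $y_0=0,y_1,\dots,y_{d-2}$ be the vertices of a regular simplex of unit edge in $\E^{d-2}$, and let $\Gamma$ be the lattice they generate. Its shortest vectors are the $y_k-y_l$. Its points nearest to the centroid $\bar y$ are the $y_k$, and $|\bar y|^2<\frac12$. Put balls of diameter one on $T\times\Gamma$. They are arranged in \emph{layers} $T\times\{y\}$ and \emph{fibers} $\{p\}\times\Gamma$.

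Select all the kagome triangles of $T$, except that the top triangle of each star is replaced by the triangle across its base, which contains the hub. The selected triangles cover $T$ and are connected through shared vertices. No two share an edge, so their centers are at least one apart. For each such center $p$ and each $y\in\Gamma$, add a \emph{brace} at $(p,\bar y+y)$ of radius $(\frac13+|\bar y|^2)^{1/2}-\frac12<\frac12$. It touches $3(d-1)$ balls, and the braces are disjoint. Extend $u^*$ by using the same horizontal velocities in every layer and moving each brace with the center of its triangle.

\begin{lem}\label{lem:stack}
On any sublattice of $\Lambda_0\times\Gamma$, a flex of this ball packing whose strain is symmetric and has nonpositive trace is a translation plus a multiple of $u^*$.
\end{lem}

\begin{proof}
We may pass to a product sublattice. Let $A'$ and $A''$ be the horizontal and vertical diagonal blocks of the strain. Proposition~\ref{prop:T} gives $\tr A'\ge0$. Straight chains in a fiber give $(y_k-y_l)\cdot A''(y_k-y_l)\ge0$, and the sum of these numbers is a positive multiple of $\tr A''$. So both traces vanish, $A''=0$, and the layers and fibers are tight.

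The vertical velocity on a fiber is now periodic. Its Fourier coefficient at a nontrivial character $\xi$ is orthogonal to $y_k-y_l$ whenever $\xi(y_k)\ne\xi(y_l)$. Those edges connect all vertices of the simplex, so the coefficient vanishes. Hence the vertical velocity is constant on each fiber. Subtract a rotation mixing the two factors so that the horizontal velocities are periodic in the vertical directions.

Consider a brace with velocity $(t,z)$, whose neighbors have relative positions $(a_i,b_k)$, so that $\sum a_i=0$ and $\sum b_k=0$. Let $t_k$ be the horizontal velocity of the center of its triangle in layer $k$, and let $z_i$ be the vertical velocity of fiber $i$. The contact inequalities are
\[a_i\cdot(t_k-t)+b_k\cdot(z_i-z)\ge0.\]
Their sum is zero, so they are equalities. It follows that
\[(a_i-a_j)\cdot(t_k-t_l)+(y_k-y_l)\cdot(z_i-z_j)=0.\]
Sum this over one period of braces in the direction $y_k-y_l$. The first term telescopes and the second is constant, so both vanish. Thus $z_i=z_j=z$ and $t_k=t_l=t$. By connectedness, all vertical velocities agree. The velocities of the triangle centers determine a flex from Proposition~\ref{prop:T}, so all layers carry the same flex. The subtracted rotation is again zero, because the strain is symmetric.
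\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The point $(2,0)$ is a vacancy of $T$. Put $O=((2,0),\bar y)$ and $R=(1+|\bar y|^2)^{1/2}$. The nearest points of $T\times\Gamma$ are $O+R\nu_{jk}$, where $R\nu_{jk}=(n(j\pi/3),\,y_k-\bar y)$ for $0\le j\le5$. The ball of radius $R-\frac12$ about $O$ touches the balls centered there. It misses the braces, since $\sqrt{3/2}+\sqrt{5/6}-1<2/\sqrt3$.

Choose a smooth function $f_0$ on the unit sphere that equals $|\nu-\nu_{jk}|^2$ near $\nu_{jk}$ for even $j$, vanishes near $\nu_{10}$, and is negative at the other $\nu_{jk}$. Choose a smooth $f_1$, supported near $\nu_{10}$, that vanishes at $\nu_{10}$ with nonzero gradient. For small $\epsilon,b>0$, let $K$ be the body whose $\frac12$-neighborhood has radial function $\rho=R+\epsilon f_0+bf_1$ about $O$. It is smooth, convex, and as close to a ball as we like. Add its translates by $\Lambda=\Lambda_0\times M\Gamma$ to the packing, where $M\ge3$. We fix $\epsilon$ first, then $b$, and then $M$.

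The body $K$ has a \emph{cage} of contacts $\nu_{jk}$ with $j$ even, and one further contact $\nu_{10}$. As their gaps we use $|z|-\rho(z/|z|)$, where $z=\exp(-\Omega)(R\nu+v)$ and $v=u(O+R\nu)-\tau$. For a cage contact,
\begin{equation}\label{eq:cage}
g=\nu\cdot v-\epsilon|\Omega\nu|^2+O(|v|^2+|v||\Omega|+|\Omega|^3).
\end{equation}

Let the balls move by $xu^*$. The six disks around the vacancy belong to $S_{0,0}$ and $S_{1,0}$, and their outward radial velocities for $j=0,\dots,5$ are $\sqrt3\,x\,(0,-1,1,0,-1,1)$. The cage directions span $\E^d$ and sum to zero. So the cage inequalities have the unique solution $\tau=((0,2x),0)$. The remaining contact then requires
\begin{equation}\label{eq:gear2}
b\,\nabla f_1(\nu_{10})\cdot\Omega\nu_{10}\ge\big(2\sqrt3/R+O(b)\big)x.
\end{equation}
The copy of $K$ in row $n$ sees $(-1)^nx$ in place of $x$. Hence half of the copies have $|\Omega|\ge c|x|/b$.

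Put weight one on each cage contact, so that $K$ is in equilibrium. The horizontal parts of these forces sum to zero in each of $d-1$ layers, and the vertical parts sum to zero in each of three fibers. A layer with period $\Lambda_0$ and a fiber with period $M\Gamma$ have only translations as flexes of zero strain. By Farkas' Lemma, these loads can therefore be balanced by nonnegative weights within the layers and fibers. The weights in the layers do not depend on $M$ or $b$. Those in the fibers contribute nothing to the bound \eqref{eq:gap}, because $u^*$ is constant on each fiber. So for a flex of zero strain on any sublattice, \eqref{eq:cage} gives
\[Q\le\sum_{\text{copies of }K}\big(-c|\Omega|^2+Cx^2\big),\]
with constants independent of $M$, $b$ and the sublattice. For small $b$, this is negative unless $x$ and every $\Omega$ vanish. By Lemmas~\ref{lem:jam} and~\ref{lem:stack}, the packing is consistently periodically jammed.

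The same lemmas show that the balls alone are strictly jammed on $\Lambda$. A motion on $\Lambda$ that does not increase volume therefore fixes the lattice, up to a rigid motion, and so it is trivial. Thus the packing is strictly jammed on $\Lambda$.

On $\Lambda_0'\times M\Gamma$, take the flex with $x=1$, choosing $\Omega$ so that \eqref{eq:gear2} is strict for every copy. Let $\psi(y)$ be the coefficient of $y_1$ when $y$ is written in the basis $y_1,\dots,y_{d-2}$, and put $\chi(t)=\lfloor t/M\rfloor+\lceil t/M\rceil$. Displace every ball center and marked point $(p,y)$, without rotation, by
\[w(p,y)=\big(-\eta p,\ B\,\chi(\psi(y-\bar y))\,\nabla\psi\big).\]
Since $\chi$ is nondecreasing, the vertical part of $w$ closes no contact between balls. The horizontal part does not affect contacts within a fiber. Every other contact between balls has $\gamma_e>0$, because all triangles of $T$ turn under $u^*$. These contacts fall into finitely many types, so they satisfy the condition of Lemma~\ref{lem:unjam} for small $\eta>0$. Finally, $0<|\psi(y_k-\bar y)|<1$ for every $k$, so $\ell_e(w)\ge cB-C\eta$ on the cage. The condition holds there for large $B$.

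Both $\eta$ and $B$ are independent of $M$. The strain of $w$ has trace $2B|\nabla\psi|^2/M-2\eta$, which is negative for large $M$, and Lemma~\ref{lem:unjam} gives the required motion.
\end{proof}

Theorem~\ref{thm:high} shows that smoothness and pinched curvature do not suffice in any dimension $d\ge3$. It does not cover every shape, because Lemmas~\ref{lem:grip} and~\ref{lem:heap} are planar. Also, all our exceptional packings use balls alongside $K$.

\begin{oquest*}
Does Theorem~\ref{thm:main} hold for every convex body in $\E^d$ other than a ball when $d\ge3$? For which $K$ is there an exceptional packing made only of copies of $K$?
\end{oquest*}

\end{document}
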